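\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A short proof of the Arazy-Cwikel property]{A short proof of the Arazy-Cwikel property for quasi-Banach couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astashkin and Nilsson proved the Arazy-Cwikel property for uniformly $K$-monotone spaces along the Lions-Peetre scale of a mutually closed quasi-Banach couple. We give a short elementary proof, which consists in sorting the terms of the standard dyadic representation of an element into two groups. It needs no $K$-divisibility, convexification or information about operator orbits, and it works for every quasi-Banach couple, mutually closed or not.
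\end{abstract}

\maketitle

\section{Introduction}

The theorem of Calder\'on \cite{Cal} and Mityagin \cite{Mit} identifies the interpolation spaces of the couple $(L^1,L^\infty)$ with its $K$-monotone spaces, and the same description is valid for all Banach couples of $L^p$-spaces \cite{Sp}. With its help, Arazy and Cwikel \cite{AC} found that
\begin{equation}\label{AC}
Int(L^p,L^q)=Int(L^1,L^q)\cap Int(L^p,L^\infty),\quad 1\le p<q\le\infty,
\end{equation}
where $Int$ stands for the class of interpolation spaces. Bykov and Ovchinnikov \cite{BO} carried \eqref{AC} over to other scales of Banach spaces. Exponents below $1$ were treated by Cadilhac, Sukochev and Zanin \cite{CSZ} and by Astashkin, Cwikel and Nilsson \cite{ACN}.

For the Lions-Peetre scale of a general couple $\overline X=(X_0,X_1)$ the analogue of \eqref{AC} is false \cite{AC}. Astashkin and Nilsson \cite[Theorem~4.1]{AN} showed that it becomes true for the classes $Int^{KM}$ of uniformly $K$-monotone spaces: if $\overline X$ is a mutually closed quasi-Banach couple, $0<\theta<\eta<1$ and $0<p,q\le\infty$, then
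\begin{equation}\label{main}
Int^{KM}(\overline X_{\theta,p},\overline X_{\eta,q})
=Int^{KM}(X_0,\overline X_{\eta,q})\cap Int^{KM}(\overline X_{\theta,p},X_1).
\end{equation}
As reported in \cite{AN}, a Banach version had been announced earlier by Cwikel and Nilsson.

The proof in \cite{AN} is the only earlier one that we know. Following an idea from \cite{BO}, it reduces \eqref{main} to writing a $K$-orbit as a sum of two $K$-orbits. That problem is transferred to the couple $(L^\infty,L^\infty(1/t))$ by $K$-divisibility and the Brudnyi-Kruglyak reiteration theorem, and then to Banach lattices by convexification. There it is solved by the orbit theorem of \cite{BO}, combined with the Calder\'on-Mityagin property of weighted $L^p$-couples.

We keep the first reduction and replace all the later steps by an explicit construction. Suppose that $y$ lies in the $K$-orbit of $x$. At each dyadic scale, Holmstedt's formula \cite{Ho} expresses the $K$-functional of $x$ as a sum of two terms. Expand $y=\sum_n u_n$ as in the usual proof that the $K$- and $J$-methods agree, and put $u_n$ into the first or the second group according to which term is larger at the scale $2^n$. The sums of the two groups give the required decomposition of $y$. Dividing the parameter set into two parts, one for each term of Holmstedt's formula, is a known device for $L^p$- and $l^p$-couples (see \cite{AC}, and also \cite{ACN,CSZ}). Our observation is that it applies directly to the dyadic representation in an abstract couple.

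Section~\ref{Prel} fixes the notation and states the two textbook facts that we use. In Section~\ref{Aux} we prove the classical estimates for the real method in the form needed here. Section~\ref{Main} contains the decomposition and the proof of \eqref{main}, and Section~\ref{App} gives two examples.

\section{Preliminaries}\label{Prel}

\subsection{$K$-monotone spaces}

Let $\overline X=(X_0,X_1)$ be a quasi-Banach couple. Its $K$-functional is
\[
K(t,z;\overline X)=\inf\{\|a\|_{X_0}+t\|b\|_{X_1}:\ z=a+b\},\quad t>0.
\]
Every quasi-norm is given the value $\infty$ outside its space, so $K(t,z;\overline X)$ is finite exactly when $z\in X_0+X_1$. The $K$-functional satisfies a quasi-triangle inequality in $z$, uniformly in $t$. In $t$ it is \emph{quasi-concave}: $K(t,z;\overline X)$ is nondecreasing and $K(t,z;\overline X)/t$ is nonincreasing.

All inclusions between spaces are meant to be continuous. A quasi-Banach space $X$ is \emph{uniformly $K$-monotone}, written $X\in Int^{KM}(\overline X)$, if $X_0\cap X_1\subset X\subset X_0+X_1$ and there is a constant $C$ such that, for $x\in X$ and $y\in X_0+X_1$,
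\[
K(\cdot,y;\overline X)\le K(\cdot,x;\overline X)\quad\Longrightarrow\quad y\in X\ \text{ and }\ \|y\|_X\le C\|x\|_X.
\]
By homogeneity, $K(\cdot,y;\overline X)\le cK(\cdot,x;\overline X)$ then gives $\|y\|_X\le cC\|x\|_X$. In particular, the class is unaffected by equivalent renormings.

We write $F\preceq G$ if $F\le CG$, where $C$ depends only on the spaces and their parameters, and $F\cong G$ if also $G\preceq F$.

\subsection{Lions-Peetre spaces}

Put $k_n(z)=K(2^n,z;\overline X)$, $n\in\mathbb Z$. For $0<\theta<1$ and $0<p\le\infty$ we equip $\overline X_{\theta,p}$ with the quasi-norm
\[
\|z\|_{\overline X_{\theta,p}}=\big\|(2^{-n\theta}k_n(z))_{n\in\mathbb Z}\big\|_{l^p},
\]
which is equivalent to the usual integral one by quasi-concavity. From now on $0<\theta<\eta<1$ and $0<p,q\le\infty$ are fixed, and
\[
X_2=\overline X_{\theta,p},\qquad X_3=\overline X_{\eta,q},\qquad \|\cdot\|_i=\|\cdot\|_{X_i}\quad(i=0,1,2,3).
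\]

Two standard results will be used. The first is the Aoki-Rolewicz theorem \cite[\S3.10]{BL}. It provides $\rho>0$ such that, for $i=0,1$, each series with $\sum\|z_n\|_i^\rho<\infty$ converges unconditionally in $X_i$ and
\begin{equation}\label{AR}
\Big\|\sum z_n\Big\|_i^\rho\preceq\sum\|z_n\|_i^\rho.
\end{equation}
Any smaller exponent works as well, so we take $\rho\le\min(p,q)$. The second, needed only for the easy inclusion in \eqref{main}, is the classical reiteration theorem (\cite{Ho}, \cite[\S3.11]{BL}): with equivalent quasi-norms,
\begin{equation}\label{reit}
X_2=(X_0,X_3)_{\mu,p},\quad X_3=(X_2,X_1)_{\nu,q},\quad\text{where }\ \mu=\frac{\theta}{\eta},\ \ \nu=\frac{\eta-\theta}{1-\theta}.
\end{equation}

\section{Auxiliary results}\label{Aux}

Both lemmas of this section are classical. We include proofs to make it clear that they hold for every quasi-Banach couple. For $z\in X_0+X_1$ and $m\in\mathbb Z$ set
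\begin{align*}
P_m(z)&=2^{m\theta}\big\|(2^{-n\theta}k_n(z))_{n\le m}\big\|_{l^p},\\
Q_m(z)&=2^{m\eta}\big\|(2^{-n\eta}k_n(z))_{n\ge m}\big\|_{l^q}.
\end{align*}
The first lemma is Holmstedt's formula \cite{Ho} with its two endpoint cases.

\begin{lemma}\label{Holm}
For all $z\in X_0+X_1$ and $m\in\mathbb Z$, infinite values being allowed,
\begin{align}
2^{m\theta}K(2^{m(1-\theta)},z;X_2,X_1)&\cong P_m(z),\label{H1}\\
K(2^{m\eta},z;X_0,X_3)&\cong Q_m(z),\label{H2}\\
2^{m\theta}K(2^{m(\eta-\theta)},z;X_2,X_3)&\cong P_m(z)+Q_m(z).\label{H3}
\end{align}
\end{lemma}

\begin{proof}
Let $(\theta_0,\theta_1,\theta_2,\theta_3)=(0,1,\theta,\eta)$. Each left-hand side has the form $\inf_{z=a+b}(2^{m\theta_i}\|a\|_i+2^{m\theta_j}\|b\|_j)$. We have
\[
P_m(w)\preceq 2^{m\theta_i}\|w\|_i\ \ (i=1,2,3),\qquad
Q_m(w)\preceq 2^{m\theta_i}\|w\|_i\ \ (i=0,2,3),
\]
either by definition or by inserting $k_n(w)\le 2^{n\theta_i}\|w\|_i$ and summing a geometric series. The quasi-triangle inequality for $P_m$ and $Q_m$ now gives the three estimates $\succeq$.

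For the converse, choose $z=a+b$ with $\|a\|_0+2^m\|b\|_1\le2k_m(z)$. By quasi-concavity,
\begin{align*}
k_n(a)&\le 2k_m(z)\le 2k_n(z) &&(n\ge m),\\
k_n(b)&\le 2^{n-m+1}k_m(z)\le 2k_n(z) &&(n\le m).
\end{align*}
As $z=a+b$, it follows that $k_n(a)\preceq k_n(z)$ for $n\le m$ and $k_n(b)\preceq k_n(z)$ for $n\ge m$. Together these bounds yield
\[
2^{m\theta}\|a\|_2\preceq P_m(z)+k_m(z),\qquad 2^{m\eta}\|b\|_3\preceq Q_m(z)+k_m(z).
\]
Since $k_m(z)\le\min(P_m(z),Q_m(z))$, the decomposition $z=a+b$ proves all three estimates $\preceq$.
\end{proof}

The second lemma is the proof of the equivalence of the $K$- and $J$-methods \cite[\S\S3.3, 3.11]{BL}, applied to subseries.

\begin{lemma}\label{blocks}
Given $y\in X_2+X_3$, there are elements $y_S\in X_0+X_1$, $S\subset\mathbb Z$, such that $y_{\mathbb Z}=y$, $y_{S\cup T}=y_S+y_T$ for disjoint $S$ and $T$, and

$(a)$ $\|y_S\|_0+2^{m\theta}\|y_S\|_2\preceq P_m(y)$ if $S\subset(-\infty,m]$;

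$(b)$ $2^m\|y_S\|_1+2^{m\eta}\|y_S\|_3\preceq Q_m(y)$ if $S\subset[m,\infty)$;

$(c)$ $\|y_S\|_2\preceq\|y\|_2$ and $\|y_S\|_3\preceq\|y\|_3$ for every $S$.

\noindent The constants do not depend on $y$, $S$ or $m\in\mathbb Z$.
\end{lemma}

\begin{proof}
Write $k_n=k_n(y)$. Choose $y=a_n+b_n$ with $\|a_n\|_0+2^n\|b_n\|_1\le2k_n$, and let $u_n=a_n-a_{n-1}=b_{n-1}-b_n$. Then
\[
\|u_n\|_0+2^n\|u_n\|_1\preceq k_n.
\]
We have $k_n\le2^{(n-m)\theta}P_m(y)$ for $n\le m$ and $k_n\le2^{(n-m)\eta}Q_m(y)$ for $n\ge m$. Hence
\begin{equation}\label{tails}
\sum_{n\le m}k_n^\rho\preceq P_m(y)^\rho,\qquad
\sum_{n\ge m}(2^{m-n}k_n)^\rho\preceq Q_m(y)^\rho,
\end{equation}
and the right-hand sides are finite by \eqref{H3}. By \eqref{AR} we may therefore define $y_S=\sum_{n\in S}u_n$, the part with $n\le0$ converging in $X_0$ and the part with $n>0$ in $X_1$. This is additive in $S$. Moreover $y_{\mathbb Z}=y$, because $y-\sum_{-N<n\le N}u_n=a_{-N}+b_N$ tends to $0$ in $X_0+X_1$ by \eqref{tails}. The bounds for $\|y_S\|_0$ in $(a)$ and for $\|y_S\|_1$ in $(b)$ follow from \eqref{AR} and \eqref{tails}.

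Next, for $l\in\mathbb Z$, apply \eqref{AR} in $X_0$ to the terms of $y_S$ with $n\le l$, and in $X_1$ to those with $n>l$. We get $k_l(y_S)^\rho\preceq\sum_{n\in S}\min(1,2^{l-n})^\rho k_n^\rho$, that is,
\[
\big(2^{-l\theta}k_l(y_S)\big)^\rho\preceq\sum_{n\in S}c_{l-n}\,(2^{-n\theta}k_n)^\rho,
\qquad c_j=\min(2^{-j\theta},2^{j(1-\theta)})^\rho.
\]
Since $(c_j)\in l^1$ and $p/\rho\ge1$, convolution with $(c_j)$ is bounded on $l^{p/\rho}$. This, and the same argument with $(\eta,q)$ in place of $(\theta,p)$, gives
\[
\|y_S\|_2\preceq\big\|(2^{-n\theta}k_n)_{n\in S}\big\|_{l^p},\qquad
\|y_S\|_3\preceq\big\|(2^{-n\eta}k_n)_{n\in S}\big\|_{l^q}.
\]
These inequalities contain $(c)$ and the remaining parts of $(a)$ and $(b)$.
\end{proof}

\section{Main results}\label{Main}

\begin{theorem}\label{Thm}
For every quasi-Banach couple $\overline X=(X_0,X_1)$ and all $0<\theta<\eta<1$, $0<p,q\le\infty$,
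\[
Int^{KM}(\overline X_{\theta,p},\overline X_{\eta,q})
=Int^{KM}(X_0,\overline X_{\eta,q})\cap Int^{KM}(\overline X_{\theta,p},X_1).
\]
\end{theorem}

A couple with the uniform Calder\'on-Mityagin property satisfies $Int=Int^{KM}$. Thus we also recover \cite[Corollary~4.2]{AN}.

\begin{corollary}
If the three couples in Theorem~\ref{Thm} have the uniform Calder\'on-Mityagin property, then the theorem holds with $Int$ in place of $Int^{KM}$.
\end{corollary}

The heart of the proof is the following decomposition. It is the nontrivial half of the property called additivity of $K$-orbits in \cite{AN}.

\begin{proposition}\label{split}
Let $x,y\in X_2+X_3$ and $K(\cdot,y;X_2,X_3)\le K(\cdot,x;X_2,X_3)$. Then $y=v+w$, where, with constants independent of $x$, $y$ and $t>0$,
\[
K(t,v;X_2,X_1)\preceq K(t,x;X_2,X_1),\qquad K(t,w;X_0,X_3)\preceq K(t,x;X_0,X_3).
\]
\end{proposition}

\begin{proof}
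Put $\varphi(t)=K(t,x;X_2,X_1)$, $\psi(t)=K(t,x;X_0,X_3)$ and
\[
A=\{m\in\mathbb Z:\ P_m(x)\ge Q_m(x)\},\qquad B=\mathbb Z\setminus A.
\]
By the hypothesis and Lemma~\ref{Holm},
\begin{equation}\label{key}
P_m(y)+Q_m(y)\preceq P_m(x)+Q_m(x)\preceq
\begin{cases}
2^{m\theta}\varphi(2^{m(1-\theta)}),& m\in A,\\
\psi(2^{m\eta}),& m\in B.
\end{cases}
\end{equation}
Take $v=y_A$ and $w=y_B$ from Lemma~\ref{blocks}, and fix $t>0$.

Split $A$ into $A'=\{m\in A:2^{m(1-\theta)}\le t\}$ and $A''=A\setminus A'$. Let $j=\max A'$ and $l=\min A''$; an empty part contributes $0$ and is ignored. Lemma~\ref{blocks}$(a)$,$(b)$, inequality \eqref{key} and the quasi-concavity of $\varphi$ give
\begin{align*}
\|y_{A'}\|_2&\preceq2^{-j\theta}P_j(y)\preceq\varphi(2^{j(1-\theta)})\le\varphi(t),\\
\|y_{A''}\|_1&\preceq2^{-l}Q_l(y)\preceq2^{-l(1-\theta)}\varphi(2^{l(1-\theta)})\le\varphi(t)/t.
\end{align*}
Hence $K(t,v;X_2,X_1)\le\|y_{A'}\|_2+t\|y_{A''}\|_1\preceq\varphi(t)$.

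Likewise, split $B$ into $B'=\{m\in B:2^{m\eta}\le t\}$ and $B''=B\setminus B'$. With $j=\max B'$ and $l=\min B''$,
\begin{align*}
\|y_{B'}\|_0&\preceq P_j(y)\preceq\psi(2^{j\eta})\le\psi(t),\\
\|y_{B''}\|_3&\preceq2^{-l\eta}Q_l(y)\preceq2^{-l\eta}\psi(2^{l\eta})\le\psi(t)/t.
\end{align*}
Hence $K(t,w;X_0,X_3)\preceq\psi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
Let $X\in Int^{KM}(X_0,X_3)\cap Int^{KM}(X_2,X_1)$. We first check that $X_2\cap X_3\subset X\subset X_2+X_3$. For $z\in X$, Lemma~\ref{Holm} with $m=0$ gives
\[
\|z\|_{X_2+X_3}\cong\|z\|_{X_2+X_1}+\|z\|_{X_0+X_3}\preceq\|z\|_X.
\]
For $y\in X_2\cap X_3$, Lemma~\ref{blocks} with $m=0$, $S=\{n\le0\}$ and $T=\{n>0\}$ gives
\[
\|y\|_X\preceq\|y_S\|_{X_0\cap X_3}+\|y_T\|_{X_2\cap X_1}\preceq\|y\|_2+\|y\|_3,
\]
because $P_0(y)\le\|y\|_2$ and $Q_0(y)\le\|y\|_3$.

Now let $x\in X$ and $y\in X_2+X_3$ satisfy $K(\cdot,y;X_2,X_3)\le K(\cdot,x;X_2,X_3)$, and write $y=v+w$ as in Proposition~\ref{split}. Uniform $K$-monotonicity for $(X_2,X_1)$ gives $\|v\|_X\preceq\|x\|_X$, and that for $(X_0,X_3)$ gives $\|w\|_X\preceq\|x\|_X$. So $y\in X$ and $\|y\|_X\preceq\|x\|_X$. This shows that $X\in Int^{KM}(X_2,X_3)$.

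Conversely, let $X\in Int^{KM}(X_2,X_3)$. By \eqref{reit}, $X_0\cap X_3\subset X_2\subset X_0+X_3$, whence
\[
X_0\cap X_3\subset X_2\cap X_3\subset X\subset X_2+X_3\subset X_0+X_3.
\]
Apply \eqref{H1} with $(X_0,X_3)$ and $\mu$ in place of $\overline X$ and $\theta$. In view of \eqref{reit}, for $z\in X_0+X_3$ and $m\in\mathbb Z$ it reads
\[
K(2^{m(1-\mu)},z;X_2,X_3)\cong\big\|(2^{-n\mu}K(2^n,z;X_0,X_3))_{n\le m}\big\|_{l^p}.
\]
Consequently, if $x\in X$ and $K(\cdot,y;X_0,X_3)\le K(\cdot,x;X_0,X_3)$, then
\[
K(t,y;X_2,X_3)\preceq K(t,x;X_2,X_3)<\infty
\]
at the points $t=2^{m(1-\mu)}$, and by quasi-concavity for all $t>0$. Therefore $y\in X$ and $\|y\|_X\preceq\|x\|_X$, so $X\in Int^{KM}(X_0,X_3)$.

The same reasoning gives $X\in Int^{KM}(X_2,X_1)$. One uses the inclusions $X_2\cap X_1\subset X_3\subset X_2+X_1$ and the equivalence
\[
K(2^{m\nu},z;X_2,X_3)\cong2^{m\nu}\big\|(2^{-n\nu}K(2^n,z;X_2,X_1))_{n\ge m}\big\|_{l^q},
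\]
which is \eqref{H2} with $(X_2,X_1)$ and $\nu$ in place of $\overline X$ and $\eta$.
\end{proof}

\section{Some applications}\label{App}

Many applications of \eqref{main} are given in \cite[Section~5]{AN}. We recall the basic one and add an example in which the couple is not mutually closed.

\subsection{$L^p$-spaces}
Let $0<s<p<q<r\le\infty$. On a $\sigma$-finite measure space, $L^p=(L^s,L^r)_{\theta,p}$ and $L^q=(L^s,L^r)_{\eta,q}$ for suitable $0<\theta<\eta<1$ \cite[Theorem~5.2.1]{BL}. Hence
\[
Int^{KM}(L^p,L^q)=Int^{KM}(L^s,L^q)\cap Int^{KM}(L^p,L^r).
\]

\subsection{H\"older spaces}
Let $C$ be the space of bounded continuous functions on $\mathbb R$, and let $C^1=\{f\in C:f'\in C\}$. The couple $(C,C^1)$ is not mutually closed, since $|\sin t|$ is a uniform limit of a sequence bounded in $C^1$. For $0<\alpha<1$, the space $(C,C^1)_{\alpha,\infty}$ is the space $C^\alpha$ of bounded $\alpha$-H\"older functions \cite[Chapter~1]{Lu}. So for $0<\alpha<\beta<1$ Theorem~\ref{Thm} gives
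\[
Int^{KM}(C^\alpha,C^\beta)=Int^{KM}(C,C^\beta)\cap Int^{KM}(C^\alpha,C^1).
\]

\begin{thebibliography}{99}

\bibitem{AC} J. Arazy and M. Cwikel, \emph{A new characterization of the interpolation spaces between $L^p$ and $L^q$}, Math. Scand. \textbf{55} (1984), 253--270.

\bibitem{ACN} S. V. Astashkin, M. Cwikel and P. G. Nilsson, \emph{Arazy-Cwikel and Calder\'on-Mityagin type properties of the couples $(\ell^p,\ell^q)$, $0\le p<q\le\infty$}, Ann. Mat. Pura Appl. \textbf{202} (2023), no.~4; arXiv:2106.03083.

\bibitem{AN} S. V. Astashkin and P. G. Nilsson, \emph{Arazy-Cwikel property for quasi-Banach couples}, Positivity \textbf{26} (2022); arXiv:2111.11782. Numbering refers to the arXiv version.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{BO} Yu. N. Bykov and V. I. Ovchinnikov, \emph{Interpolation properties of scales of Banach spaces}, Math. Notes \textbf{80} (2006), 761--769.

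\bibitem{CSZ} L. Cadilhac, F. Sukochev and D. Zanin, \emph{Lorentz-Shimogaki and Arazy-Cwikel theorems revisited}, Pacific J. Math. \textbf{328} (2024), no.~2; arXiv:2009.02145.

\bibitem{Cal} A. P. Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. \textbf{26} (1966), 273--299.

\bibitem{Ho} T. Holmstedt, \emph{Interpolation of quasi-normed spaces}, Math. Scand. \textbf{26} (1970), 177--199.

\bibitem{Lu} A. Lunardi, \emph{Interpolation Theory}, 3rd ed., Edizioni della Normale, Pisa, 2018.

\bibitem{Mit} B. S. Mityagin, \emph{An interpolation theorem for modular spaces}, Mat. Sb. \textbf{66} (1965), 473--482 (in Russian).

\bibitem{Sp} G. Sparr, \emph{Interpolation of weighted $L_p$-spaces}, Studia Math. \textbf{62} (1978), 229--271.

\end{thebibliography}

\end{document}
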